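\documentclass[11pt]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{cite}

\def\PNP{P${}={}$NP}
\let\oldendproof\endproof
\def\endproof{\qed\oldendproof}

\begin{document}

\title{A Short Proof of Paired Inapproximability\\ for Clique and Independent Set}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Eppstein proved that, unless \PNP, a polynomial-time algorithm cannot guarantee an $n^{1-\epsilon}$-approximation to maximum clique or maximum independent set, even if it may choose between the two problems after seeing the graph. We derive this theorem from the hardness of maximum clique by a short counting argument: running such an algorithm repeatedly, and deleting what it finds, would approximate maximum clique. The argument needs no Ramsey graphs and no details of probabilistically checkable proofs. A second elementary reduction recovers the NP-hard gap given by the original proof, and so also covers algorithms that only estimate the optimal value.
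\end{abstract}

\section{Introduction}

The maximum clique problem is among the hardest problems to approximate: for every $\epsilon>0$, finding a clique within a factor $n^{1-\epsilon}$ of optimal in polynomial time would imply \PNP~\cite{Has,Zuc}. By complementation the same holds for independent sets. But must there be graphs on which both problems are hard at once? Eppstein~\cite{Epp} formalized such questions as \emph{paired approximation problems}. Write $\omega(G)$ and $\alpha(G)$ for the clique number and independence number of an $n$-vertex graph~$G$. A paired approximation with ratio $r(n)$ must return either a clique with at least $\omega(G)/r(n)$ vertices or an independent set with at least $\alpha(G)/r(n)$ vertices.

For several other pairs of problems, Eppstein showed by brief depth-first search arguments that this freedom of choice helps. The most involved result of his paper, and the one we treat as its main theorem, is that for cliques and independent sets it does not help: ratio $n^{1-\epsilon}$ remains impossible unless \PNP. His proof starts from the explicit bipartite Ramsey graphs of Barak et al.~\cite{BKSSW}, a product of extractor theory. It assembles them into a graph with no large biclique or independent set, and adds the edges of this graph to a hard clique instance. It then examines the proof checker behind that instance to show that the added edges create no large clique.

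We show that all of these steps can be dropped. The reason is that an independent set meets a clique in at most one vertex. If we want a clique and the algorithm gives us a large independent set, we can delete that set and ask again. The graph shrinks quickly while its maximum clique shrinks slowly, so the algorithm cannot keep answering in this way.

\subsection{New Results}

The hardness statements below are due to Eppstein; our contribution is their proofs.

\medskip\noindent
\textbf{Finding a clique or an independent set.}
We turn any paired approximation with nondecreasing ratio $r(n)$ into a clique approximation with ratio $\sqrt{8n\,r(2n)}$. The main theorem follows at once, with the same exponent and the same complexity assumption. Section~\ref{sec:removal} contains the whole proof.

\medskip\noindent
\textbf{Estimating the clique number or independence number.}
Eppstein's proof gives more than his theorem states: it is NP-hard to distinguish graphs in which $\omega$ and $\alpha$ are both at least $n^{1-\epsilon}$ from graphs in which both are at most $n^\epsilon$. Section~\ref{sec:gap} proves this too, independently of Section~\ref{sec:removal}. There we keep his plan of adding the edges of a Ramsey graph, but a single induction replaces the graphs of Barak et al., their assembly, and the analysis of the proof checker.

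\subsection{Related Work}

Both of our reductions use the disjoint union $G+\overline G$ of a graph and its complement to make the two problems symmetric. We take this device from~\cite{Epp}. Dumitrescu~\cite{Dum} gives further positive results on pairs of problems. We know of no other proof of the main theorem under the assumption P${}\ne{}$NP.

\medskip\noindent
\textbf{Hardness of clique.}
The one result that we use without proof is Zuckerman's derandomization~\cite[Theorem~1.1]{Zuc} of a theorem of H{\aa}stad~\cite{Has}. In its usual promise form (see also~\cite[Theorem~5]{Bon}) it reads:
\begin{quote}
For every constant $0<\delta<1/2$, it is NP-hard to distinguish $n$-vertex graphs with $\omega\ge n^{1-\delta}$ from those with $\omega\le n^\delta$. In particular, unless \PNP, there is no $\epsilon>0$ for which maximum clique has a polynomial-time $n^{1-\epsilon}$-approximation.
\end{quote}
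Section~\ref{sec:removal} needs only the second sentence. This dependence is shared with the original proof and cannot be avoided: a clique approximation is a special case of a paired approximation, so the main theorem implies that sentence.

\medskip\noindent
\textbf{Hereditary properties.}
Call a vertex set \emph{homogeneous} if it is a clique or an independent set. Improving on Lund and Yannakakis~\cite{LunYan}, Feige and Kogan~\cite{FeiKog} showed that the largest induced subgraph with any given nontrivial hereditary property cannot be approximated within $n^{1-\epsilon}$ unless NP${}={}$ZPP. Homogeneity is such a property, so their result and the graph $G+\overline G$ yield the paired lower bound, but only under the stronger assumption NP${}\ne{}$ZPP.

\medskip\noindent
\textbf{Subgraph removal.}
Boppana and Halld\'orsson~\cite{BopHal} approximate independent sets by repeatedly deleting cliques found by a Ramsey-type subroutine. Section~\ref{sec:removal} uses their removal idea as a hardness reduction, with a hypothetical paired approximation as the subroutine.

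\medskip\noindent
\textbf{Lexicographic powers.}
Erd\H{o}s~\cite{Erd} proved by counting that there are graphs whose homogeneous sets all have logarithmic size. The construction of large Ramsey graphs as lexicographic powers of small ones goes back to Abbott~\cite{Abb}; see also Naor~\cite{Nao}. Alon, Buci\'c, and Sudakov~\cite[Section~2]{ABS} showed that, in such powers, every large vertex set contains both a large clique and a large independent set. Lemma~\ref{lem:power} is a simple form of their result. We prove it in full, splitting on the first coordinate as they do.

\section{Removing homogeneous sets}
\label{sec:removal}

\begin{lemma}
\label{lem:removal}
Let $r\ge1$ be a nondecreasing function. If clique and independent set have a polynomial-time paired approximation with ratio $r(n)$, then maximum clique has a polynomial-time approximation with ratio $\sqrt{8n\,r(2n)}$.
\end{lemma}

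\begin{proof}
Let $G$ have $n\ge1$ vertices, and put $\rho=r(2n)$. For any nonempty induced subgraph $J$ of $G$, the graph $J+\overline J$ contains both a clique and an independent set of size $\omega(J)$. On this graph the paired algorithm therefore returns at least $\omega(J)/\rho$ vertices, whichever problem it chooses. At least half of them lie in the same one of the two copies, and these give a homogeneous set of $J$ of size at least $\omega(J)/(2\rho)>0$.

Starting from $J=G$, find such a set, delete it from $J$, and repeat until no vertices remain. This takes at most $n$ rounds. The largest clique inside a deleted set is either the whole set or a single vertex. Return the largest of these cliques, and let $s\ge1$ be its size.

Let $K$ be a maximum clique of $G$, and let $w=|K|$. By the choice of $s$, each round deletes at most $s$ vertices of $K$. So there are at least $\lceil w/(2s)\rceil$ rounds that begin with more than half of $K$ still present, and each of them deletes at least $w/(4\rho)$ vertices of $G$. Hence
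\[
n\ \ge\ \frac{w}{2s}\cdot\frac{w}{4\rho}\ \ge\ \frac{(w/s)^2}{8\rho},
\]
which gives $w/s\le\sqrt{8n\rho}$.
\end{proof}

\begin{theorem}[Eppstein]
\label{thm:main}
Let $\epsilon>0$. If clique and independent set have a polynomial-time paired approximation with ratio $n^{1-\epsilon}$ on $n$-vertex graphs, then \PNP.
\end{theorem}

\begin{proof}
We may assume that $\epsilon<1$. Lemma~\ref{lem:removal} gives a clique approximation with ratio at most $4n^{1-\epsilon/2}$, which is at most $n^{1-\epsilon/3}$ once $n\ge4^{6/\epsilon}$. Smaller graphs can be solved exactly in constant time. By Zuckerman's theorem, \PNP.
\end{proof}

\section{Clique number and independence number}
\label{sec:gap}

The main theorem is now proved. An algorithm that reports only a number gives us nothing to delete, so for the gap version we argue differently. We use a graph in which every large vertex set is far from homogeneous. Below, $H[S]$ denotes the subgraph of $H$ induced by $S$, and logarithms are binary.

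\begin{lemma}
\label{lem:power}
Fix an integer $c\ge2$. In time polynomial in $n$ one can construct an $n$-vertex graph $H$ in which every vertex set $S$ satisfies
\[
|S|\le t\cdot\alpha(H[S])^c\quad\text{and}\quad |S|\le t\cdot\omega(H[S])^c,
\qquad\text{where } t=2c\,n^{\log(2c)/c}.
\]
\end{lemma}

\begin{proof}
In a uniformly random graph on $2^c$ vertices, the expected number of homogeneous sets of size $2c$ is
$\binom{2^c}{2c}2^{1-c(2c-1)}\le 2^{c+1}/(2c)!<1$.
So some graph $R$ on $2^c$ vertices has no such set, and exhaustive search finds one in constant time. Call the vertices of $R$ \emph{letters}. Let $H_k$ be the graph on the words of length $k$ in which two words are adjacent if, at the first position where they differ, their letters are adjacent in $R$.

We show by induction on $k$ that every vertex set $S$ of $H_k$ satisfies $|S|\le(2c)^k a^c$, where $a=\alpha(H_k[S])$. This is clear for $k=0$. For $k>0$, let $S_x$ consist of the words of $S$ that begin with $x$, and let $a_x=\alpha(H_k[S_x])\le a$. If distinct letters $x$ and $y$ are nonadjacent, then no edge joins $S_x$ to $S_y$, so $a_x+a_y\le a$. Thus the letters with $a_x>a/2$ form a clique in $R$, and there are at most $2c-1$ of them. Each $S_x$ lies in a copy of $H_{k-1}$, so
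\[
|S|\le(2c)^{k-1}\sum_x a_x^c
\le(2c)^{k-1}\bigl((2c-1)a^c+2^c(a/2)^c\bigr)=(2c)^k a^c.
\]
Complementing $R$ complements $H_k$, so the same bound holds with $\omega$ in place of $\alpha$.

Finally, take $k=\lceil(\log n)/c\rceil$. Then $(2c)^k\le t$, and $H_k$ has between $n$ and $2^cn$ vertices. Let $H$ be induced by any $n$ of them.
\end{proof}

\begin{theorem}
\label{thm:gap}
For every constant $0<\epsilon<1/2$, it is NP-hard to distinguish $N$-vertex graphs in which $\omega$ and $\alpha$ are both at least $N^{1-\epsilon}$ from those in which both are at most $N^\epsilon$.
\end{theorem}

\begin{proof}
Choose $c\ge2$ with $\log(2c)/c\le\epsilon/3$, and then put $\delta=\epsilon/(3c)$. Let $G$ be an $n$-vertex instance of Zuckerman's promise problem for this $\delta$. We may assume that $n$ exceeds any given constant. Build the graph $H$ of Lemma~\ref{lem:power} on the vertices of $G$, so that $t\le2c\,n^{\epsilon/3}$, and let $F$ be the graph on these vertices with the edges of both $G$ and $H$.

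If $S$ is independent in $F$, then $\omega(H[S])\le1$. If $S$ is a clique in $F$, then every independent set of $H[S]$ is a clique in $G$, so $\alpha(H[S])\le\omega(G)$. The lemma therefore gives
\[
\alpha(F)\le t\qquad\text{and}\qquad \omega(G)\le\omega(F)\le t\cdot\omega(G)^c.
\]

Output $F+\overline F$, which has $N=2n$ vertices. Its clique number and independence number both lie between $\omega(F)$ and $\omega(F)+\alpha(F)$. If $\omega(G)\ge n^{1-\delta}$, both are at least $n^{1-\delta}\ge N^{1-\epsilon}$. If $\omega(G)\le n^\delta$, both are at most $2t\,n^{c\delta}\le4c\,n^{2\epsilon/3}\le N^\epsilon$.
\end{proof}

\begin{corollary}
Theorem~\ref{thm:main} also holds for algorithms that, given an $N$-vertex graph, return only a number $v$ such that $\omega/N^{1-\epsilon}\le v\le\omega$ or $\alpha/N^{1-\epsilon}\le v\le\alpha$.
\end{corollary}

\begin{proof}
Assume that $\epsilon<1$, and apply Theorem~\ref{thm:gap} with parameter $\epsilon/3$. We have $v\ge N^{2\epsilon/3}$ in its first case and $v\le N^{\epsilon/3}$ in its second, so $v$ distinguishes them.
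\end{proof}

\end{document}
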